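\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\mass}{\mathfrak m}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Three almost equal primes]{Sums of three almost equal primes in intervals of length $x^{7/13+\eps}$}
\author{Claude}
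\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every $\theta>7/13$, each sufficiently large odd integer $n$ is a sum of three primes lying within $n^\theta$ of $n/3$. The best previous exponent was $11/20$, due to Matom\"aki, Maynard and Shao.

The proof has two new ingredients. One is a type I/II estimate in short intervals that is uniform in a linear phase. It yields a Fourier uniform majorant for the primes whose sieve level far exceeds the length of the interval. The other is a lower bound of $0.92$ times the expected number of primes in intervals of length $x^{7/13+\eps}$, obtained from Linnik's identity and large value estimates of Guth--Maynard type.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sums of three almost equal primes}
Our main result is a form of Vinogradov's three primes theorem in which the summands lie in one short interval. It improves on the work of Matom\"aki, Maynard and Shao \cite[Theorem~1.1]{MMS}, who had the exponent $11/20=0.55$ in place of $7/13\approx0.53846$.

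\begin{theorem}[Three almost equal primes]\label{thm:main}
Let $\theta>7/13$. Every sufficiently large odd integer $n$ can be written as
\[
n=p_1+p_2+p_3,\qquad |p_i-n/3|\leq n^\theta\quad(i=1,2,3),
\]
with $p_1,p_2,p_3$ prime.
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item Before \cite{MMS}, the record was the exponent $4/7$ of Baker and Harman \cite{BH}. See \cite{MMS} for the earlier history.
\item The conclusion is expected for all $\theta>0$, and this remains open. Any admissible $\theta$ gives primes in all intervals of length $O(x^\theta)$ near $x$. For that problem one knows the exponent $0.525$ \cite{BHP01}, and $0.52$ by a preprint of Li \cite{Li}.
\item Recent estimates for exponential sums over the primes themselves require $\theta>3/5$ \cite{MPPTW}, or $\theta>0.58$ for suitably irrational frequencies \cite{PW}. We do not estimate these sums.
\end{enumerate}

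\subsection{A lower bound and a majorant}
The transference principle of \cite{MMS} needs a lower bound for the primes with a constant $\kappa^-$ and a Fourier uniform majorant with a constant $\kappa^+<3\kappa^-$. For $\theta>11/20$, the values used in \cite{MMS} were $\kappa^-=0.99$, from \cite{BHP97}, and $\kappa^+<2.9$. We supply both inputs for $\theta>7/13$.

\begin{theorem}[Primes in short intervals]\label{thm:lower}
Let $\theta>7/13$ and let $x$ be sufficiently large. If $x/2\leq y\leq x$, $x^\theta\leq h\leq x/4$, $d\leq\log x$ and $(c,d)=1$, then
\[
\#\{y-h<p\leq y:\ p\equiv c\ (\mathrm{mod}\ d)\}\geq\frac{0.92\,h}{\varphi(d)\log x}.
\]
\end{theorem}

For comparison, Lou and Yao \cite{LY} obtained the constant $0.969$ for $d=1$ and $\theta>6/11$. In the next two statements,
\[
W=\prod_{p\leq0.1\log\log x}p,\qquad I=[x-x^\theta/3,\,x+x^\theta].
\]

\begin{theorem}[A Fourier uniform majorant]\label{thm:upper}
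Let $7/13<\theta<1$ and $\kappa^+=2.755$. For large $x$ there is a function $\rho^+\geq\1_\PP$ on $I$ such that, uniformly for $\alpha\in\R$ and $(c,W)=1$,
\begin{equation}\label{eq:uniform}
\sum_{\substack{n\in I\\ n\equiv c\ (\mathrm{mod}\ W)}}\Big(\rho^+(n)-\frac{\kappa^+W}{\varphi(W)\log x}\Big)e(\alpha n)=o\Big(\frac{x^\theta}{\varphi(W)\log x}\Big).
\end{equation}
\end{theorem}

Our $\rho^+$ is essentially the linear sieve of level $x^{9.45/13}=x^{0.726\ldots}$. Using Iwaniec's bilinear remainder term \cite{Iw} here is considered in \cite[Section~5]{MMS}, where the obstacle is the lack of an estimate for that remainder twisted by $e(\alpha n)$. Proposition~\ref{prop:twisted} provides such an estimate.

The transference principle reads as follows.

\begin{proposition}[{\cite[Theorem~2.1]{MMS}}]\label{prop:MMS}
Fix $\theta,\eps\in(0,1)$ and $0<\kappa^+<3\kappa^-$, and let $x$ be large. Suppose that some function $\rho^+\geq\1_\PP$ on $I$ satisfies \eqref{eq:uniform} uniformly in $\alpha$ and $c$. Suppose also that every interval $I'\subseteq I$ with $|I'|\geq x^{\theta-\eps}$ contains at least $\kappa^-|I'|/(\varphi(d)\log x)$ primes in each reduced class to each modulus $d\leq\log x$. Then every odd integer within $x^\theta/3$ of $3x$ is a sum of three primes in $I$.
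\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorems~\ref{thm:lower} and~\ref{thm:upper}]
We may assume that $\theta<1$. Take $x=n/3$ and choose $\eps>0$ with $\theta-2\eps>7/13$. Theorem~\ref{thm:lower}, applied with $3x/2$ and $\theta-2\eps$ in place of $x$ and $\theta$, allows $\kappa^-=0.919$. Since $2.755<3\cdot0.919$, Proposition~\ref{prop:MMS} applies.
\end{proof}

\subsection{Plan for the paper}
Section~\ref{sec:LV} records known results on Dirichlet polynomials. In Section~\ref{sec:tri} we prove a trilinear estimate, using the method of Matom\"aki, Pandey, Pliego, Ter\"av\"ainen and Wang \cite[Section~3]{MPPTW} for reducing such estimates to an inequality in one variable. Section~\ref{sec:comb} describes the factorisations that our estimate misses. In Section~\ref{sec:primes} we prove Theorem~\ref{thm:lower} through Linnik's identity for rough numbers, which was used for primes in short intervals by Heath-Brown \cite{HB} and by Lou and Yao \cite{LY}. The numerical part, which can be checked by hand, is postponed to Section~\ref{sec:comp}.

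Sections~\ref{sec:twisted} and~\ref{sec:majorant} prove Theorem~\ref{thm:upper} and can be read independently of the rest.

\subsection{Limiting cases}
We have no asymptotic formula for products of five factors near $x^{1/5}$; this obstruction appears as soon as $\theta\leq19/35$, see \cite[Remark~4.3]{MPPTW}. We also have none for six, eight or ten nearly equal factors, or for the patterns formed by pairing some of ten nearly equal factors. All these terms are discarded or majorised. We do not claim that $7/13$ is the limit of the method, but our estimates for the resulting losses deteriorate quickly below it.

\subsection{Notation}
Throughout, $x$ is large and
\[
z=x^{1/13},\qquad z_0=\exp(\log^{3/4}x),\qquad T_0=\exp(\log^{1/4}x).
\]
The \emph{size} of $Y>0$ is $\log Y/\log z$. We write $u_+=\max\{u,0\}$, $e(u)=e^{2\pi iu}$, and $m\sim M$ for $M<m\leq2M$. The distance from $u$ to the nearest integer is $\|u\|$. A bound containing the letter $C$ as an exponent holds for every fixed $C>0$. A sequence is \emph{divisor-bounded} if it is $\ll\tau(n)^{O(1)}$. Buchstab's function is denoted by $\omega$.

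\section{Mean and large values of Dirichlet polynomials}\label{sec:LV}

In Sections~\ref{sec:LV}--\ref{sec:primes}, we fix a small $\eps>0$ and put $T=z^{6-\eps}$. By a \emph{Dirichlet polynomial} we mean
\[
A(t)=\sum_{n\leq x^2}a(n)n^{-1-it}
\]
with $a$ divisor-bounded, so that $A(t)\ll\log^{O(1)}x$. It has \emph{size within $\eta$ of $\beta$} if $a$ is supported on $[z^{\beta-\eta},z^{\beta+\eta}]$. It is a \emph{zeta factor} if $a(n)=\chi(n)n^{it_1}\psi(n/Y)$, where $\chi$ is a character of modulus at most $\log x$, $t_1\ll1$, and $\psi$ is a fixed smooth function with compact support in $(0,\infty)$. Put
\[
G(\beta)=\max\{3-\beta,\ 6-8\beta/5\}.
\]
This function is decreasing, and its two branches meet at $\beta=5$.

\begin{lemma}[Large values]\label{le:LV}
Fix $\eta>0$ and let $A$ have size within $\eta$ of $\beta\geq0$. Suppose that $|A(t)|\geq z^{-v}$ on a $1$-separated set $\cU\subseteq[-T,T]$ of $z^u$ points. Then, for each fixed integer $j\geq1$,
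\begin{align}
v&\geq\frac{u-(6-j\beta)_+}{2j}-O_j(\eta),\label{eq:MV}\\
\frac u2-v&\leq\Big(\frac{u+G(\beta)}4-\frac\eps8\Big)_++O(\eta).\label{eq:GM}
\end{align}
If $A$ is a zeta factor and $|t|\geq z^{1/4}$ on $\cU$, then also
\begin{equation}\label{eq:fourth}
v\geq\frac{u-6+2\beta+\eps}4-O(\eta).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:MV}, apply the discrete mean value theorem \cite[Chapter~9]{IK} to the dyadic pieces of $A^j$.

If $|b(n)|\leq1$, then the number of $1$-separated $t\in[-T,T]$ with $|\sum_{n\sim N}b(n)n^{it}|\geq V$ is
\[
\ll x^{o(1)}\big(N^2V^{-2}+T^{1/2}N^3V^{-4}+TN^{12/5}V^{-4}\big).
\]
This follows from Guth and Maynard \cite[Theorem~1.1]{GM} when $N\leq T^{5/6}$, and from Chen, Gupta and Li \cite[Theorem~1.1]{CGL} when $N\geq T^{2/3}$. The two results are combined in this way in \cite[Lemma~2.3]{MPPTW}. Taking $V=Nz^{-v-o(1)}$ gives \eqref{eq:GM}.

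For a zeta factor, use Mellin inversion and move the contour to the critical line. The pole contributes $O(|t|^{-C})$. The fourth moment of Dirichlet $L$-functions \cite[Theorem~10.1]{Mo} then gives $\sum_{t\in\cU}|A(t)|^4\ll TY^{-2}x^{o(1)}$, which implies \eqref{eq:fourth}.
\end{proof}

We need three further standard facts. If $a$ is supported on $n\geq N$, the Hal\'asz--Montgomery inequality \cite[Theorem~9.6]{IK} gives, for $1$-separated $\cU\subseteq[-T,T]$,
\begin{equation}\label{eq:HM}
\sum_{t\in\cU}|A(t)|^2\ll\big(1+|\cU|T^{1/2}/N\big)\log^{O(1)}x.
\end{equation}
For a zeta factor with $Y\geq z^{1/2}$, Poisson summation and van der Corput's method give, with some $c>0$,
\begin{equation}\label{eq:zetapoint}
A(t)\ll|t|^{-C}\quad(T_0\leq|t|\leq z^{1/4}),\qquad A(t)\ll x^{-c}\quad(z^{1/4}\leq|t|\leq T).
\end{equation}
Finally, for $z_0\leq Y<Y'\leq\min\{2Y,x\}$ and $\chi$ as above, the Vinogradov--Korobov zero-free region and Siegel's theorem give
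\begin{equation}\label{eq:primepoint}
\sum_{Y\leq p<Y'}\chi(p)p^{-1-it}\ll\log^{-C}x\qquad(T_0/2\leq|t|\leq x).
\end{equation}

\section{A trilinear estimate}\label{sec:tri}

\begin{definition}
Let $\lambda>0$, $\mu\geq\nu\geq0$ and $\lambda+\mu+\nu=13$. The triples $(\lambda,\mu,\nu)$ and $(\lambda,\nu,\mu)$ are \emph{admissible} if, for some integer $j\geq2$,
\begin{equation}\label{eq:adm}
(6-j\lambda)_++j(6-\mu)_++(j-2)(6-\nu)_++G(\nu)\leq0.
\end{equation}
\end{definition}

Parts (a) and (b) of the next lemma correspond to estimates of Heath-Brown--Iwaniec type \cite{HBI}. Part (e) corresponds to the parallelogram estimate of Baker, Harman and Pintz \cite[Lemma~7.3]{Ha}.

\begin{lemma}[Some admissible triples]\label{le:adm}
Let $\lambda>0$, $\mu,\nu\geq0$ and $\lambda+\mu+\nu=13$. Each of the following conditions makes $(\lambda,\mu,\nu)$ admissible.
\begin{enumerate}[label=(\alph*)]
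\item $\lambda\leq3$, $\mu\leq6$ and $\nu\leq5$.
\item $\lambda\leq11/5$ and $\mu,\nu\leq6$.
\item $\mu\geq6$, $\nu\geq5$ and $(j-1)(6-\nu)+(6-j\lambda)_+\leq3$ for some $j\geq2$. This includes the case $\mu\geq6$, $\lambda\leq2$, $\nu\geq6-\lambda/2$.
\item $\mu\geq6$, $\lambda\geq2$ and $\nu\geq60/13$.
\item $\lambda\leq2$ and $|\mu-\nu|\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), take $j=2$. The left side of \eqref{eq:adm} is $2(\nu-5)/5$.

In (b), we may assume by (a) that $\mu\geq\nu\geq5$. With $j=3$, the left side is $27-3\mu-2\nu+(6-3\lambda)_+$. This equals $\nu-6$ if $\lambda\leq2$, and otherwise is at most $27-\frac52(13-\lambda)\leq0$.

In (c), the hypothesis is \eqref{eq:adm} when $\nu\leq6$. When $\nu>6$, any $j\geq6/\lambda$ works. For the special case, take $j=\lceil6/\lambda\rceil$.

In (d), we have $\nu\leq5$, and with $j=3$ the left side is $12-13\nu/5$. Finally, (e) follows from (b) and the special case of (c).
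\end{proof}

\begin{proposition}[Trilinear estimate]\label{prop:tri}
For each $\lambda_0>0$ there is $\eta=\eta(\eps,\lambda_0)>0$ with the following property. Let $\lambda\geq\lambda_0$, $\mu\geq\nu\geq0$ and $\lambda+\mu+\nu=13$. Let $A_1,A_2,A_3$ have sizes within $\eta$ of $\lambda,\mu,\nu$, respectively. Assume one of the following.
\begin{enumerate}[label=(\Alph*)]
\item $A_1$ is a zeta factor, $\lambda\geq3$ and $\mu\leq7$.
\item $(\lambda,\mu,\nu)$ is admissible, and $A_1A_2A_3(t)\ll\log^{-C}x$ for $T_0\leq|t|\leq T$.
\end{enumerate}
Then
\[
\int_{T_0\leq|t|\leq T}|A_1A_2A_3(t)|\dd t\ll\log^{-C}x.
\]
\end{proposition}

\begin{proof}
In case (A), the range $|t|\leq z^{1/4}$ is covered by \eqref{eq:zetapoint}, and we remove it. It suffices to bound the sum of $|A_1A_2A_3|$ over a $1$-separated set. The points at which some $|A_i|\leq1/x$ are negligible. The others fall into $O(\log^3x)$ sets $\cU$ on which $|A_i|\asymp z^{-v_i}$ for each $i$. Write $|\cU|=z^u$ and $e_i=u/2-v_i$. The contribution of $\cU$ is $\ll z^{-(v_1-e_2-e_3)}$.

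In Cases 1 and 2 we bound $v_1-e_2-e_3$ below by a positive constant depending only on $\eps$ and $\lambda_0$. We may therefore suppress the errors $O(\eta)$ from Lemma~\ref{le:LV}. By \eqref{eq:MV},
\begin{equation}\label{eq:e23}
e_2\leq(6-\mu)_+/2,\qquad e_3\leq(6-\nu)_+/2.
\end{equation}
Since $G(\mu)\leq G(\nu)$, \eqref{eq:GM} shows that either $e_2,e_3\leq0$ or $e_3\leq(u+G(\nu))/4-\eps/8$. In the second event, combine this bound and \eqref{eq:e23} with weights $2/j$ and $1-2/j$. For each $j\geq2$ we get
\begin{equation}\label{eq:convex}
e_2+e_3\leq\frac{u+j(6-\mu)_++(j-2)(6-\nu)_++G(\nu)}{2j}-\frac\eps{4j}.
\end{equation}

\smallskip\noindent\textbf{Case 1: (A) holds.}
Suppose that $\mu\leq6$. If $e_2,e_3\leq0$, it is enough that $v_1\geq\eps/4$ by \eqref{eq:fourth}. Otherwise, since $\nu\leq5$, \eqref{eq:fourth} and \eqref{eq:convex} with $j=2$ give $v_1-e_2-e_3\geq(5-\nu)/10+\eps/4$.

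If $\mu\geq6$, then $e_2\leq0$. By \eqref{eq:fourth} for $A_1$ and \eqref{eq:MV} for $A_3$ with $j=2$,
\[
v_1-e_3\geq\tfrac12\min\{\lambda-3,\ \lambda+\nu-6\}+\eps/4\geq\eps/4.
\]

\smallskip\noindent\textbf{Case 2: (B) holds and $u\geq1/2$.}
Let $j_0=\max\{2,\lceil6/\lambda_0\rceil\}$. If $e_2,e_3\leq0$, it is enough that $v_1\geq u/(2j_0)$. Otherwise, choose $j$ satisfying \eqref{eq:adm}. We may take $j\leq j_0$, since the left side of \eqref{eq:adm} is nondecreasing for $j\geq j_0$. Now \eqref{eq:MV} and \eqref{eq:convex} give $v_1-e_2-e_3\geq\eps/(4j)$.

\smallskip\noindent\textbf{Case 3: (B) holds and $u<1/2$.}
Admissibility forces $G(\nu)\leq0$, so $\mu\geq\nu\geq15/4$. By \eqref{eq:HM} and Cauchy--Schwarz, $\sum_\cU|A_2A_3|\ll\log^{O(1)}x$. This suffices unless $|A_1|\gg\log^{-B}x$ on $\cU$, for a constant $B$ depending on the required saving. In that event the mean value theorem for $A_1^{2j_0}$ gives $|\cU|\ll\log^{O(B+1)}x$, and the pointwise hypothesis in (B) finishes the proof.
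\end{proof}

\section{Combinatorial decomposition}\label{sec:comb}

A \emph{configuration} is a finite list of nonnegative real numbers, called \emph{parts}, with sum $13$. A part is \emph{large} if it exceeds $11/5$. A configuration is \emph{good} if it has a part $\geq3$, or if its parts can be divided into three classes whose sums form an admissible triple.

If the largest part is $\lambda\geq3$, the other parts can be divided greedily into two classes whose sums differ by at most $\lambda$. Both sums are then at most $13/2$, as is needed in Proposition~\ref{prop:tri}(A). In this section, (a)--(e) refer to Lemma~\ref{le:adm}.

\begin{lemma}[Configurations with a short part]\label{le:short}
Suppose that a configuration has all parts less than $3$, at most four large parts, and a part $r\in(0,1]$. Then its parts can be grouped into an admissible triple $(\lambda,\mu,\nu)$ with $\lambda\geq r$.
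\end{lemma}

\begin{proof}
Suppose not, and set the part $r$ aside. By (e), each subset of the other parts is either \emph{light}, with sum less than $6-r/2$, or \emph{heavy}, with sum greater than $7-r/2$. Complementation exchanges the two kinds.

Let $a$ be a member of a minimal heavy set; then $a>1$. The rest of this set and its complement are both light. Call their sums $\sigma\geq\sigma'$, in some order. Suppose that $a\leq11/5$. If $\sigma'+r\leq6$, then $(a,\sigma'+r,\sigma)$ is admissible by (b). Otherwise $a=13-r-\sigma-\sigma'<1+r\leq2$ and $0<\sigma'+r-\sigma\leq1$, so it is admissible by (e). Hence $a$ must be large.

A heavy set has sum greater than $6$, so it contains at least three large parts. But the parts other than $r$ can be divided into two sets with at most two large parts each. One of these is heavy, which is a contradiction.
\end{proof}

\begin{lemma}[The exceptional configurations]\label{le:bad}
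Suppose that a configuration has $k$ parts, all at least $1$ and at most four of them large. If it is not good, then it belongs to one of the following families.
\begin{itemize}
\item[$\mathrm{I}$.] $k=6$, and the two largest parts have sum less than $60/13$.
\item[$\mathrm{II}$.] $k=8$, all parts are less than $2$, and any three parts have sum in $(14/3,5)$.
\item[$\mathrm{III}_i$.] Here $0\leq i\leq4$. There are $i$ parts in $(11/5,3)$, to which we give weight $2$, and $10-2i$ \emph{small} parts in $[1,3/2)$, to which we give weight $1$. Every set of weight $4$ has sum greater than $5$, and its sum is less than $5.3$ if it omits at least two small parts. Any two small parts have sum greater than $7/3$. If $i=4$, any two large parts have sum less than $21/4$.
\end{itemize}
\end{lemma}

\begin{proof}
Let the parts be $3>\beta_1\geq\dots\geq\beta_k\geq1$, so that $5\leq k\leq13$.

\smallskip\noindent\textbf{Case 1: $\beta_2,\dots,\beta_k$ cannot be divided into two classes with sums at most $6$.}
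Each subset of these parts then has sum greater than $6$ or less than $7-\beta_1$, and complementation exchanges the two alternatives. Replacing one part by another changes a sum by at most $\beta_1-1$. The alternative therefore depends only on the cardinality of the subset. It follows that $k=2m$ is even and that the $m$ smallest parts have sum $\mu>6$.

Put $\lambda=\beta_m>6/m$ and $\nu=\beta_1+\dots+\beta_{m-1}$. If $m=3$, then (d) gives $\nu<60/13$, which is family I. If $m\geq4$, then (c) with $j=m$ gives $\nu<6-3/(m-1)$.

For $m=4$ we get $\nu<5$, so $8/5<\beta_3<5/3$ and $\beta_1<9/5$. The three smallest parts have sum greater than $8-10/3=14/3$. This is family II.

For $m=5$ we get $\nu<21/4$, so $31/24<\beta_4<21/16$ and $\beta_1<11/8$. Thus there are ten small parts, a situation treated at the end of the proof. The case $m=6$ is impossible, since then $\nu\geq65/12>27/5$.

\smallskip\noindent\textbf{Case 2: they can be divided into classes $\cM,\cN$ with sums $\mu,\nu\leq6$.}
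By (a) and (b), we have $\mu,\nu>5$ and $\beta_1>11/5$. Let $b\leq11/5$ be the sum of a nonempty subset of $\cM$, and consider the triple $(b,\mu+\beta_1-b,\nu)$. By (b), its middle entry exceeds $6$. By (c) with $j=4$, and by the special case of (c),
\begin{equation}\label{eq:b}
b<3/2\qquad\text{and}\qquad\nu<6-b/2.
\end{equation}
The same holds with $\cM$ and $\cN$ exchanged. So every part is large or small, and two small parts in the same class have sum greater than $11/5$. As $\mu,\nu>5$, both classes have weight at least $4$.

Suppose that $\cM$ has weight at least $5$. Then $\mu>5.4$, and in fact $\mu>5.5$ unless $\cM$ contains two large parts. Hence $\beta_1<2.6$ and $\nu<5.4$, so $\cN$ has weight $4$. If $\cN$ contained small parts, one of them would exceed $\min\{5/4,(5-2.6)/2\}=1.2$, and \eqref{eq:b} with the classes exchanged would give $\mu<5.4$. So $\cN$ consists of two large parts. Then $\beta_1>2.5$ and $\mu<5.5$, so $\cM$ also contains two large parts. This makes five large parts, a contradiction. By symmetry, both classes have weight exactly $4$.

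\smallskip\noindent\textbf{The families $\mathrm{III}_i$.}
It remains to treat configurations with $i\leq4$ large parts and $10-2i$ small parts. Pairing the small parts in any way produces five blocks, each with sum less than $3$. By (a), any two blocks have sum greater than $5$. Hence so does every set of weight $4$. A block with sum $s$ then satisfies $13>s+4(5-s)$, that is, $s>7/3$.

Let a set of weight $4$ have sum $\nu$ and omit a small part $b$. The remaining parts have weight $5$, so their sum exceeds $6$. By (c) with $j=5$,
\begin{equation}\label{eq:nu}
\nu<\frac{21+(6-5b)_+}4.
\end{equation}
If two small parts are omitted, we may take $b>7/6$, which gives $\nu<5.3$. Finally, let $i=4$ and let $b$ be the larger small part. The two largest parts have sum at least $13/2-b$, which contradicts \eqref{eq:nu} if $1\leq b\leq6/5$. So $b>6/5$, and \eqref{eq:nu} gives the last assertion.
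\end{proof}

\section{Primes in short intervals}\label{sec:primes}

\subsection{Products of rough numbers}
Let $\rho$ be the indicator function of the integers $n>1$ with no prime factor less than $z$. For $1\leq k\leq12$, let
\[
\cS_k=\{\beta\in[1,\infty)^k:\ \beta_1+\dots+\beta_k=13\}.
\]
Among the points of $\cS_k$ with at most four large parts, let $\cG_k$ be the set of good ones and $\cB_k$ the set of the others. The set $\cG_k$ is a finite union of closed polytopes, because only $j\leq6$ is needed in \eqref{eq:adm} when $\lambda\geq1$. For a Riemann integrable function $F$ on $\cS_k$ and $x/4\leq n\leq x$, define
\begin{align*}
\rho_k[F](n)&=\sum_{n=n_1\cdots n_k}\rho(n_1)\cdots\rho(n_k)\,F\Big(\frac{13\log n_1}{\log n},\dots,\frac{13\log n_k}{\log n}\Big),\\
\mass_k(F)&=13\int_{\cS_k}F(\beta)\,\omega(\beta_1)\cdots\omega(\beta_k)\dd\beta_1\cdots\mathrm d\beta_{k-1}.
\end{align*}
We call $\mass_k(F)$ the \emph{mass} of $\rho_k[F]$. For $k=1$ it is $13F(13)\omega(13)$.

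\begin{proposition}[Asymptotics for good products]\label{prop:asymp}
Let $F$ be a fixed Riemann integrable function on $\cS_k$ that vanishes outside $\cG_k$. Uniformly for $x/2\leq y\leq x$, $z^{7+2\eps}\leq h\leq x/4$, $d\leq\log x$ and $(c,d)=1$,
\begin{equation}\label{eq:asymp}
\sum_{\substack{y-h<n\leq y\\ n\equiv c\ (\mathrm{mod}\ d)}}\rho_k[F](n)=(\mass_k(F)+o(1))\frac h{\varphi(d)\log x}.
\end{equation}
\end{proposition}

\begin{proof}
Put $h_1=x/T_0^3$. For $h\geq h_1$, formula \eqref{eq:asymp} holds for every Riemann integrable $F$, by the Siegel--Walfisz theorem applied to the largest prime factor of $n$. Assume that $h<h_1$, and write
\[
\Delta(f)=\frac1h\sum_{y-h<n\leq y}f(n)-\frac1{h_1}\sum_{y-h_1<n\leq y}f(n).
\]
If $f$ is divisor-bounded and supported on $n\leq x^2$, then Perron's formula, truncated at height $T$, gives
\begin{equation}\label{eq:Perron}
\Delta(f)\ll\int_{T_0\leq|t|\leq T}\Big|\sum_nf(n)n^{-1-it}\Big|\dd t+\log^{-C}x.
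\end{equation}
Indeed, the truncation error is $\ll x^{1+o(1)}/(Th)\ll z^{-\eps+o(1)}$. The kernels $h^{-1}\int_{y-h}^yu^{it}\dd u$ for the two intervals are bounded, and they differ by $O(T_0^{-2})$ when $|t|\leq T_0$.

We may approximate $F$ from above and below by smooth functions supported near $\cG_k$, and then use a partition of unity. So it suffices to prove that $\Delta(\chi\rho_k[F])\ll\log^{-C}x$ when $\chi$ is a character modulo $d$ and $F$ is smooth and supported within $\eta$ of a point $\beta\in\cG_k$. Here $\eta>0$ will be chosen small in terms of $\eps$. For $x/4\leq n\leq x$, the value of $F$ in $\rho_k[F](n)$ is a fixed smooth function $\widetilde F$ of the sizes of $n_1,\dots,n_k$, which we may take to be supported within $O(\eta)$ of $\beta$ in $\R^k$.

\smallskip\noindent\textbf{Factorisation.}
We expand each $\rho(n_i)$ according to
\begin{equation}\label{eq:three}
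1+\sum_n\rho(n)n^{-s}=\zeta(s)\prod_{p<z_0}(1-p^{-s})\prod_{z_0\leq p<z}(1-p^{-s}).
\end{equation}
By Shiu's theorem \cite{Sh}, we may discard the $n$ divisible by some $p^2$ with $z_0\leq p<z$. By the same theorem and Rankin's trick with exponent $1/\log z_0$, we may restrict the variable of the middle factor to be at most $z^\eta$. Each step changes $\Delta$ by $O(\log^{-C}x)$. We split $\zeta(s)$ by a smooth dyadic partition of unity.

Divide the primes in $[z_0,z)$ into bands $[z2^{-a-1},z2^{-a})$ with integers $a\geq0$. For a band $B$, write $B(s)=\sum_{p\in B}p^{-s}$. Since square factors are negligible, the last product in \eqref{eq:three} may be replaced by
\[
\prod_B\exp(-B(s))=\sum_{(b_B)}\prod_B\frac{(-B(s))^{b_B}}{b_B!}.
\]
Only terms with $\sum b_B\leq\log^{1/4}x$ matter. For each term, list its bands in decreasing order, with multiplicity. Call the product of the upper endpoints of a run of bands its \emph{length}. Cut the list greedily into consecutive runs of length at most $z$. Two consecutive runs have combined length greater than $z$, so there are at most $28$ runs in any term that contributes.

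For each run, record its length, its first and last band, and their multiplicities in the run. There are $\log^{O(1)}x$ possible records. Once the records are fixed, the runs vary independently. The corresponding sum is then a constant in $(0,1]$ times a product of at most $28$ polynomials, which we call \emph{blocks}. Each block has coefficients bounded by $1$, supported on $[Yx^{-o(1)},Y]$ for some $Y\leq z$. It is also the product of some $B(s)$ and a polynomial with bounded coefficients.

We have now split $\chi\rho_k[F]$ into $\log^{O(1)}x$ pieces. Discard those whose ranges miss the support of $\widetilde F$. In the others, remove $\widetilde F$ by Fourier inversion, truncated at frequency $\log x$. This twists the variables by $n^{it_1}$ with $t_1\ll1$, and the error is acceptable by Shiu's theorem. The Dirichlet polynomial of each resulting piece is a product of $k$ zeta factors, $k$ factors of size at most $\eta$, and at most $336$ blocks. The sizes of the factors arising from $n_i$ add up to $\beta_i+O(\eta)$.

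This product is $\ll\log^{-C}x$ for $T_0\leq|t|\leq T$. That follows from \eqref{eq:primepoint} if a block is present, and from \eqref{eq:zetapoint} otherwise.

\smallskip\noindent\textbf{Application of the trilinear estimate.}
Choose $\lambda_0>0$ small in terms of $\eps$, and then $\eta$ small in terms of $\eps$ and $\lambda_0$.

Suppose first that all blocks have size at most $2\lambda_0$. Then the zeta factors have sizes $\beta_i+O(\lambda_0)$. Since $\beta$ is good, we can group them so that Proposition~\ref{prop:tri} applies with a triple having $\lambda\geq1$. All other factors are placed in $A_2$.

Suppose next that some block has size greater than $2\lambda_0$. Change the sizes by $O(\eta)$ and, if necessary, add a dummy part of size $O(\eta)$. We obtain a configuration in which the $i$th zeta factor has part at most $\beta_i$, all other parts are at most $1$, and some part lies in $[\lambda_0,1]$. It has at most four large parts. If its largest part is at least $3$, that part belongs to a zeta factor, and Proposition~\ref{prop:tri}(A) applies. Otherwise Lemma~\ref{le:short} shows that Proposition~\ref{prop:tri}(B) applies.

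In every case the integral in \eqref{eq:Perron} is $\ll\log^{-C}x$, as required.
\end{proof}

\subsection{The minorant}
For squarefree $m$, Linnik's identity gives
\begin{equation}\label{eq:Linnik}
\1_\PP(m)\rho(m)=\sum_{k\geq1}\frac{(-1)^{k-1}}k\rho^{*k}(m),
\end{equation}
where $\rho^{*k}$ is the $k$-fold Dirichlet convolution. Let $n\in[x/4,x]$ be squarefree, and let $R(n)$ count its ordered factorisations into five primes exceeding $n^{11/65}$. Apply \eqref{eq:Linnik} to $n$ and to each of the five variables in $R(n)$, and symmetrise. This gives
\begin{equation}\label{eq:identity}
\1_\PP(n)-\frac{R(n)}5=\sum_{k=1}^{12}\rho_k[c_k](n),\qquad c_k(\beta)=(-1)^{k-1}\frac{(k-1)!-24N(\beta)}{k!}.
\end{equation}
Here $N(\beta)$ is the number of permutations of the $k$ parts that have exactly five cycles, each with sum greater than $11/5$. To see this, note that an ordered partition of the parts into five sets of cardinalities $k_1,\dots,k_5$ receives the coefficient $(-1)^{k-5}\prod_i(k_i-1)!/k!$, and that $5!/5=24$.

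The purpose of subtracting $R/5$ is that $c_k$ vanishes at every point with five or more large parts. Such a point has either $k=5$ and $N=1$, or $k=6$ and $N=5$. Summing \eqref{eq:identity} over $(3x/4,x]$ shows that
\begin{equation}\label{eq:total}
\sum_k\mass_k(c_k)=1-E,\qquad E=\frac{13}5\int_{\cS_5\cap[11/5,\infty)^5}\frac{\mathrm d\beta_1\cdots\mathrm d\beta_4}{\beta_1\cdots\beta_5}.
\end{equation}
The exceptional terms are controlled by the following lemma, which we prove in Section~\ref{sec:comp}.

\begin{lemma}\label{le:comp}
We have $(-1)^{k-1}c_k\geq0$ on $\cB_k$. There are Riemann integrable functions $F_k\geq0$ on $\cS_k$, vanishing outside $\cG_k$, such that
\[
\sum_{k\text{ even}}\rho_k\big[|c_k|\1_{\cB_k}\big](n)\leq\sum_k\rho_k[F_k](n)
\]
for all squarefree $n\in[x/4,x]$, and
\[
E+\sum_{k\text{ odd}}\mass_k(c_k\1_{\cB_k})+\sum_k\mass_k(F_k)<0.078.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower} assuming Lemma~\ref{le:comp}]
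Choose $\eps$ with $7+2\eps\leq13\theta$. By \eqref{eq:identity} and Lemma~\ref{le:comp}, every squarefree $n\in[x/4,x]$ satisfies
\[
\1_\PP(n)\geq\sum_k\rho_k[c_k\1_{\cG_k}-F_k](n).
\]
The right side is bounded, and it vanishes unless $\rho(n)=1$. So the non-squarefree $n\in(y-h,y]$ contribute $O(h/z+x^{1/2})$, which is negligible. Proposition~\ref{prop:asymp} applies to each term. By \eqref{eq:total} and Lemma~\ref{le:comp}, the total mass is
\[
1-E-\sum_k\mass_k(c_k\1_{\cB_k})-\sum_k\mass_k(F_k)>0.922.\qedhere
\]
\end{proof}

\section{A type I/II estimate with a linear phase}\label{sec:twisted}

In this section and the next, $H=x^\theta$ with $1/2<\theta<1$, and $T=x/H$. Let $\Phi(u)=\psi((u-x)/H)$, where $\psi$ is a fixed real smooth function supported on $[-2,2]$. Then
\[
\widehat\Phi(y)=\int\Phi(u)e(-uy)\dd u\ll H(1+H|y|)^{-C}.
\]
Fix $0<\delta<\theta-1/2$ and put $P=x^{\delta/20}$. Given $\alpha\in\R$, use Dirichlet's theorem to write
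\begin{equation}\label{eq:Dirichlet}
\alpha=\frac aq+\beta,\qquad(a,q)=1,\qquad q\leq\frac HP,\qquad|\beta|\leq\frac P{qH}.
\end{equation}
Define the twisted remainder
\[
r(d)=\sum_l\Phi(ld)e(\alpha ld)-\1_{q\mid d}\frac{\widehat\Phi(-\beta)}d.
\]

\begin{proposition}[Twisted type I and type I/II estimates]\label{prop:twisted}
The following bounds hold uniformly in $\alpha$.
\begin{enumerate}[label=(\roman*)]
\item We have $\sum_{d\leq Hx^{-\delta}}|r(d)|\ll Hx^{-\delta/50}$.
\item Let $x^\delta\leq M\leq Hx^{-\delta}$, $N\geq1/2$ and $K=x/(MN^2)$. Suppose that, for some fixed integer $k\geq2$,
\begin{equation}\label{eq:range}
\Big(1+\frac TM\Big)\Big(\frac T{K^k}\Big)^{1/(2^k-2)}\leq x^{-\delta}.
\end{equation}
Then, for any coefficients $a_m,b_n\ll x^{o(1)}$,
\[
\sum_{m\sim M}\sum_{n\sim N}a_mb_nr(mn)\ll Hx^{-\delta/50}.
\]
\end{enumerate}
\end{proposition}

We use two classical bounds. The first is van der Corput's estimate \cite[Theorem~2.9]{GK}: if $|f^{(i)}|\asymp FY^{-i}$ for $1\leq i\leq k$ on an interval of numbers $\asymp Y$, then the sum over the integers in that interval satisfies
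\begin{equation}\label{eq:vdC}
\sum_te(f(t))\ll Y\big((F/Y^k)^{1/(2^k-2)}+1/F\big).
\end{equation}
The second is a case of the double large sieve estimate of Fouvry and Iwaniec \cite[Theorem~2]{FI}: for $X>0$ and bounded coefficients,
\begin{multline}\label{eq:FI}
\sum_{h\sim J}\sum_{n\sim N}\sum_{m\sim M}b_{h,n}a_m\,e\Big(\pm X\frac{hMN}{Jmn}\Big)\\
\ll\big((XJMN)^{1/2}+JNM^{1/2}+(JN)^{1/2}M+JMNX^{-1/2}\big)\log(2+JMN).
\end{multline}

\begin{proof}[Proof of Proposition~\ref{prop:twisted}]
In (ii), put $L=x/(MN)$. Condition \eqref{eq:range} implies that $K\geq1$, and hence $L\geq(x/M)^{1/2}$.

\smallskip\noindent\textbf{Case 1: $q\leq P$.}
Poisson summation gives
\[
r(d)=\frac1d\sum_{\substack{h\neq0\\ h\equiv-ad\ (\mathrm{mod}\ q)}}\widehat\Phi\Big(\frac h{qd}-\beta\Big).
\]
The terms with $|h|>2P^2d/H$ are negligible, and this proves (i).

For (ii), write $\widehat\Phi$ as an integral over $u$, fix $m$ and $n$ modulo $q$, and restrict to $|h|\sim J\ll P^2T/L$. Apply \eqref{eq:FI} to the phase $-hu/(qmn)$, for which $X\asymp JL/q$. The sum in (ii) is
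\begin{align*}
&\ll Hq^2x^{o(1)}\max_J\Big(J\Big(\frac L{MN}\Big)^{1/2}+\frac J{M^{1/2}}+\Big(\frac JN\Big)^{1/2}+\Big(\frac{qJ}L\Big)^{1/2}\Big)\\
&\ll HP^4x^{o(1)}\Big(\frac T{x^{1/2}}+\Big(\frac MH\Big)^{1/2}\Big)\ll Hx^{-\delta/4}.
\end{align*}

\smallskip\noindent\textbf{Case 2: $q>P$.}
The terms $\1_{q\mid d}\widehat\Phi(-\beta)/d$ contribute $\ll Hx^{o(1)}/P$ in total, so we drop them. As $|\beta|\leq q^{-2}$, Vinogradov's lemma \cite[Chapter~13]{IK} gives
\begin{equation}\label{eq:Vino}
\sum_{1\leq h\ll Hx^{-\delta}}\min\Big\{\frac Hh,\frac1{\|\alpha h\|}\Big\}\ll\Big(\frac Hq+Hx^{-\delta}+q\Big)\log x\ll\frac{H\log x}P.
\end{equation}
Summing over $l$ and using \eqref{eq:Vino} proves (i).

For (ii), after changing $L$ by a bounded factor, it suffices to bound
\[
S=\sum_{m\sim M}a_m\sum_{n\sim N}\sum_{l\sim L}b_n\Phi(lmn)e(\alpha lmn).
\]
Apply Cauchy--Schwarz in $m$ and extend $m$ to all integers. Writing $h=ln-l'n'$, we get
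\[
|S|^2\ll Mx^{o(1)}\sum_{n,n'\sim N}\ \sum_{|h|\ll H/M}\Big|\sum_{\substack{l,l'\sim L\\ ln-l'n'=h}}\sum_m\Phi(lnm)\Phi((ln-h)m)e(\alpha hm)\Big|.
\]
By the divisor bound, the terms with $h=0$ contribute $\ll MHx^{o(1)}$. For $h\neq0$, Poisson summation turns the sum over $m$ into
\begin{equation}\label{eq:Poisson}
\sum_{y\in\alpha h+\mathbb Z}\int\Phi(u)\,\frac1{ln}\Phi\Big(u-\frac{uh}{ln}\Big)e\Big(\frac{yu}{ln}\Big)\dd u.
\end{equation}
The terms with $|y|>PT/M$ are negligible, by repeated integration by parts.

Fix $n,n',h,y,u$, and let $g=(n,n')$. We must have $g\mid h$. The variable $l$ then runs over one residue class modulo $n'/g$ in a subinterval of $(L,2L]$. So $l=(n'/g)(t+t_0)$, where $t_0\in[0,1)$ is fixed, $t$ is an integer and $t+t_0\asymp Kg$. The amplitude $(ln)^{-1}\Phi(u-uh/(ln))$ has supremum and total variation $O(1/(LN))$ in $l$. The phase satisfies the hypothesis of \eqref{eq:vdC} with $Y=Kg$ and $F=M|y|\leq PT$.

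Put $Z=(PT/K^k)^{1/(2^k-2)}$. By \eqref{eq:vdC}, the trivial bound and partial summation, the sum over $l$ of the integral in \eqref{eq:Poisson} is
\[
\ll\frac H{LN}\cdot Kg\Big(Z+\frac1{1+M|y|}\Big)\asymp\frac{Hg}{N^2}\Big(Z+\frac1{1+M|y|}\Big).
\]
For each $h\neq0$, the sum of $g$ over the pairs $n,n'\sim N$ with $g\mid h$ is $\ll N^2\tau(|h|)$. Therefore
\[
|S|^2\ll MHx^{o(1)}\Big(1+\sum_{0<|h|\ll H/M}\ \sum_{\substack{y\in\alpha h+\mathbb Z\\ |y|\leq PT/M}}\Big(Z+\frac1{1+M|y|}\Big)\Big).
\]
By \eqref{eq:range}, the terms $Z$ add up to $\ll(H/M)(1+PT/M)Z\ll(H/M)P^2x^{-\delta}$. By \eqref{eq:Vino} and $M\geq x^\delta$, the other terms in the double sum add up to
\[
\ll\frac1M\sum_{1\leq h\ll H/M}\Big(\min\Big\{M,\frac1{\|\alpha h\|}\Big\}+\log x\Big)\ll\frac{H\log x}{MP}.
\]
Hence $|S|^2\ll H^2x^{o(1)}/P$, which is sufficient.
\end{proof}

\section{A Fourier uniform majorant}\label{sec:majorant}

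We now prove Theorem~\ref{thm:upper}. Put $\eps=13\theta-7$, so that $H=z^{7+\eps}$ and $T=z^{6-\eps}$. Take $\delta=\eps/2^{65}$ and $D=z^{9.45}$.

\subsection{The sieve weights}
Let $\xi'$ be Brun's pure upper bound sieve for the primes $p<z_0$ not dividing $W$. Thus $\xi'_d=(-1)^r$ if $d$ is a product of $r\leq2\lfloor\log^{1/5}x\rfloor$ distinct such primes, and $\xi'_d=0$ otherwise. It is supported on $d\leq x^{o(1)}$.

Let $\xi''$ be the upper bound linear sieve of level $D$ for the primes in $[z_0,D^{1/3})$. Thus $\xi''_d=(-1)^r$ if $d=p_1\cdots p_r$ with $D^{1/3}>p_1>\dots>p_r\geq z_0$ and
\begin{equation}\label{eq:Rosser}
p_1\cdots p_{i-1}p_i^3<D\qquad\text{for all odd }i\leq r,
\end{equation}
and $\xi''_d=0$ otherwise. The main term of the linear sieve \cite[Chapters~11--12]{Opera} satisfies
\begin{equation}\label{eq:linear}
0\leq\sum_d\frac{\xi''_d}d\leq\Big(\frac{2e^\gamma}3+o(1)\Big)\prod_{z_0\leq p<D^{1/3}}\Big(1-\frac1p\Big),
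\end{equation}
where $\gamma$ is Euler's constant. Put $\xi=\xi'*\xi''$ and $\rho_0(n)=\sum_{d\mid n}\xi_d$. This is a product of two upper bound sieves, so $\rho_0\geq\1_\PP$ on $[x/2,2x]$.

\begin{lemma}[The twisted sieve remainder]\label{le:remainder}
Uniformly in $\alpha$, we have $\sum_d\xi_dr(d)\ll Hx^{-\delta/60}$.
\end{lemma}

\begin{proof}
The part of $\xi''$ supported on $d\leq z^7$ is covered by Proposition~\ref{prop:twisted}(i). Let $d=p_1\cdots p_r>z^7$ lie in the support of $\xi''$, and let $b_i$ be the size of $p_i$. Let $j$ be least with $b_1+\dots+b_j>7$. Then $j\geq3$, since $b_1<3.15$.

Cut $p_1\cdots p_r$ into four consecutive runs $d_1,d_2,d_3,d_4$, as follows. Put $d_1=p_1\cdots p_{j-1}$. Put $d_2=p_jp_{j+1}$ if $j$ is odd and $j<r$, and $d_2=p_j$ otherwise. The next prime, if there is one, has odd index. So by \eqref{eq:Rosser}, all later primes have size less than $(9.45-7)/3<1$. Let $d_3$ be the shortest initial run of these, possibly empty, for which $d_1d_3\geq z^6$. If there is no such run, let $d_3$ consist of all of them. Let $d_4$ be the rest.

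Put $m=d_1d_3$ and $n=d_2d_4$, and let their sizes be $\mu$ and $\nu$. Since $b_j\leq b_3<9.45/5<2$, we have $5<\mu\leq7$. We claim that, for some $k\in\{2,4,60\}$,
\begin{equation}\label{eq:sizes}
(6-\mu)_++\frac{6-k(13-\mu-2\nu)}{2^k-2}\leq0.
\end{equation}
If $\mu\geq6$, then $\mu+\nu\leq9.45$ gives $\mu+2\nu\leq12.9$, and we take $k=60$. If $\mu<6$, then $n=d_2$. When $d_2=p_j$, we take $k=2$, and the left side of \eqref{eq:sizes} is $2\nu-4<0$. Otherwise $j$ is odd, so \eqref{eq:Rosser} gives $2b_j<2.45$. As $\mu>7-b_j$ and $\nu\leq2b_j$, we have
\[
5\mu-4\nu>35-13b_j>19.
\]
With $k=4$, the left side of \eqref{eq:sizes} is $(19-5\mu+4\nu)/7<0$. This proves the claim.

It remains to separate the variables. Split $m$ and $n$ into dyadic ranges, keeping only the pairs of ranges that occur. Fix the parities of the numbers of primes in $d_1,\dots,d_4$, and whether $m\geq z^6$. The variables $d_i$ are then linked only by the ordering of the primes, by \eqref{eq:Rosser}, and by the inequalities defining $j$ and $d_3$. These amount to $O(1)$ inequalities between products of integer-valued functions of the individual $d_i$. Each is removed by the truncated Perron formula at the cost of a factor $O(\log x)$, as in \cite[Lemma~2.2]{Ha}.

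Finally, absorb the variable of $\xi'$ into $m$ and split dyadically again. This changes $\mu$ by $o(1)$. Since $T=z^{6-\eps}$, \eqref{eq:sizes} shows that the left side of \eqref{eq:range} is at most $z^{-\eps/2^{60}+o(1)}\leq x^{-\delta}$. So Proposition~\ref{prop:twisted}(ii) applies to each of the resulting sums.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
Put $V(q)=\sum_{q\mid d}\xi_d/d$ and $V=V(1)$. By Rankin's trick, the sum of $1/d$ over the products omitted by the truncation in $\xi'$ is $\ll4^{-\log^{1/5}x}\log^2x$. So \eqref{eq:linear} and Mertens' theorem give
\begin{equation}\label{eq:V}
0\leq V\leq\frac{2+o(1)}{\log D}\cdot\frac W{\varphi(W)}<\frac{2.755\,W}{\varphi(W)\log x},
\end{equation}
because $26/9.45=2.751\ldots$. The same bound on the omitted products gives $|V(q)|\leq V/\varphi(q)+O(\log^{-C}x)$ for $q<z_0$. Moreover $V(q)\ll(\log x)/q$ for all $q$, and $V(q)=0$ if $(q,W)>1$. Let
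\[
\mathcal E(\alpha)=\sum_n(\rho_0(n)-V)\Phi(n)e(\alpha n).
\]
In the notation of \eqref{eq:Dirichlet}, Lemma~\ref{le:remainder} and the bound for $r(1)$ in Proposition~\ref{prop:twisted}(i) give
\[
\mathcal E(\alpha)=\1_{q>1}V(q)\widehat\Phi(-\beta)+O(Hx^{-\delta/60}).
\]
Call $\alpha$ \emph{exceptional} if $1<q<z_0$ and $(q,W)=1$. For such $\alpha$ we have $\varphi(q)\to\infty$, so $\mathcal E(\alpha)=o(HW/(\varphi(W)\log x))$. For all other $\alpha$ we have $\mathcal E(\alpha)\ll H\log^{-C}x$.

At most one of the numbers $\alpha+j/W$, with $0\leq j<W$, is exceptional. Indeed, if two were, their approximations would satisfy $|a/q-a'/q'-(j-j')/W|\leq2P/H<1/(qq'W)$. The left side would then vanish, and $(qq',W)=1$ would force $j=j'$. Since $W\leq\log x$, we conclude that
\[
\sum_{n\equiv c\ (\mathrm{mod}\ W)}(\rho_0(n)-V)\Phi(n)e(\alpha n)=\frac1W\sum_{0\leq j<W}e\Big(-\frac{jc}W\Big)\mathcal E\Big(\alpha+\frac jW\Big)=o\Big(\frac H{\varphi(W)\log x}\Big).
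\]

Choose $0\leq\psi\leq1$ equal to $\1_{[-1/3,1]}$ outside two intervals of length $\eta$. Since $\rho_0\geq0$, replacing $\Phi$ by $\1_I$ costs $O(\eta H/(\varphi(W)\log x))$. This follows from the last estimate with $\alpha=0$ and a smooth majorant of those two intervals. Letting $\eta\to0$, we obtain \eqref{eq:uniform} for
\[
\rho^+=\rho_0+\frac{2.755\,W}{\varphi(W)\log x}-V.
\]
By \eqref{eq:V}, we have $\rho^+\geq\rho_0\geq\1_\PP$ on $I$. \qed

\section{Computational lemmas}\label{sec:comp}

In this section we prove Lemma~\ref{le:comp}. We use the following standard properties of Buchstab's function. It equals $1/u$ on $[1,2]$ and $(1+\log(u-1))/u$ on $[2,3]$, and it is less than $0.568$ for $u\geq2$. In particular $\omega\leq1$ everywhere, and $\omega\leq0.55$ on $[20/11,30/13]$.

\begin{lemma}[A volume formula]\label{le:vol}
Let $1\leq r<n$. The set of points of $\R^n$ for which all sums of $r$ distinct coordinates lie in a given interval of length $w$ has volume
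\[
\frac{w^n}{r\prod_{i=1}^{n-1}\min\{i,n-i,r,n-r\}}.
\]
\end{lemma}

\begin{proof}
Order the coordinates decreasingly. Take as new variables the gaps $g_i\geq0$ between consecutive coordinates, and the excess $v\geq0$ of the smallest $r$-fold sum over the left endpoint of the interval. This map has determinant $\pm r$. The remaining condition is $v+\sum_i\min\{i,n-i,r,n-r\}g_i\leq w$, which defines a simplex. Summing over the $n!$ orderings gives the formula.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:comp}]
We go through the families of Lemma~\ref{le:bad}.

\smallskip\noindent\textbf{Signs.}
A permutation counted by $N(\beta)$ can fix only large parts. Hence $N\leq1$ in family I, and $N=0$ in family II. In family $\mathrm{III}_i$, each of the five cycles must have weight exactly $2$, so $N$ is the number of pairings of the small parts. This is $1,3,15,105,945$ for $k=6,\dots,10$. In all cases $0\leq24N\leq(k-1)!$. Thus $0\leq(-1)^{k-1}c_k\leq1/k$ on $\cB_k$, and $c_6=-2/15$ in family $\mathrm{III}_4$.

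For even $k$, we construct majorants by merging some of the variables $n_i$ into one variable $n'$ and bounding the number of ways to recover them. Below, the \emph{size} of a divisor $m$ of $n$ means $13\log m/\log n$. All prime factors have size at least $1$.

\smallskip\noindent\textbf{The integral $E$.}
The domain in \eqref{eq:total} is a simplex of volume $2^4/4!$. The product $\beta_1\cdots\beta_5$ is least at its vertices. Hence
\[
E\leq\frac{13}5\cdot\frac23\cdot\frac1{2.2^4\cdot4.2}<0.0177.
\]

\smallskip\noindent\textbf{Family $\mathrm I$.}
Merge the two largest parts, for which there are $15$ choices of position. The resulting point lies in
\[
\cD=\{(s,\beta_3,\dots,\beta_6)\in\cS_5:\ s<60/13,\ \beta_i\leq s/2\}.
\]
On $\cD$ we have $s\geq13/3$ and $\min_i\beta_i\leq13/6$, so $\cD\subseteq\cG_5$.

Both merged parts are at least $(13-s)/4>2$, and $n'$ has at most four prime factors. If it has at most three, there are at most $2$ ordered factorisations of this kind. Indeed, if it has three, then one factor is a prime of size greater than $2$, and $s<5$ allows only one such prime. If $n'$ has four prime factors, there are at most $6$ factorisations. In all cases the number is at most $2+\rho^{*4}(n')/6$. So this family is majorised by
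\[
5\rho_5[\1_\cD]+\tfrac5{12}\rho_8[\1_{\cD'}],
\]
where $\cD'\subseteq\cS_8$ arises from $\cD$ by splitting $s$ into four parts. These four parts are less than $2$, and their sum is less than $5$. By Lemma~\ref{le:bad}, any four parts of a point of $\cB_8$ have sum greater than $5$. Hence $\cD'\subseteq\cG_8$.

The variables $s/2-\beta_i\geq0$ have sum $3s-13<11/13$, and the map to them from $(\beta_3,\dots,\beta_6)$ has determinant $\pm3$. So $\cD$ has volume $(11/13)^4/72$. On $\cD$, each $\beta_i$ lies in $[19/13,30/13]$. Any two have sum at least $13-2s>40/11$, so at most one is less than $20/11$. The fibres of $\cD'\to\cD$ have volume at most $(8/13)^3/6<12\cdot0.004$. The mass of the majorant is therefore at most
\[
5\cdot13\cdot\frac{(11/13)^4}{72}\cdot(0.568+0.004)\cdot0.55^3\cdot\frac{13}{19}<0.0302.
\]

\smallskip\noindent\textbf{Family $\mathrm{III}_4$.}
Call the large parts $a_1,\dots,a_4$, in order of position, and the small parts $b_1\geq b_2$. There are $30$ choices of position for $(b_1,b_2)$. Since $b_1+b_2>13-21/2$, we have $b_1>5/4$. Merge $a_4$ with $b_2$. Then $n'$ has at most three prime factors, and $b_2$ is the size of one of them. So this family is majorised by $\frac2{15}\cdot30\cdot3\,\rho_5[\1_{\cD''}]=12\rho_5[\1_{\cD''}]$, where
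\[
\cD''=\{(a_1,a_2,a_3,b_1,s)\in\cS_5:\ 5<a_i+a_j<21/4\ (i\neq j),\ 5/4<b_1<3/2\}.
\]
Here $s>3$ and $b_1$ is not large, so $\cD''\subseteq\cG_5$. Each $a_i$ exceeds $2$, and by Lemma~\ref{le:vol} the triple $(a_1,a_2,a_3)$ ranges over a set of volume $1/128$. The mass is at most
\[
12\cdot13\cdot\frac1{128}\cdot0.568^4\cdot\log\frac65<0.0232.
\]

\smallskip\noindent\textbf{The other families.}
Put $w=0.3$. In the table below, the factor is the product of $1/k$, the number of choices of position for the large parts, and the number of ways to recover the merged variables. The mass is at most $13$ times the product of the factor, the volume and the bound for $\prod\omega$.
\[
\begin{array}{c|c|c|c|c|c}
\text{family}&\text{parts merged}&\text{factor}&\text{volume}&\prod\omega&\text{mass}\\ \hline
\mathrm{III}_3&\text{none}&35/7&w^6/4&0.568^3&<0.00218\\
\mathrm{III}_2&\text{both large parts}&28\cdot6/8&w^6/32&0.568&<0.00354\\
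\mathrm{III}_1&\text{none}&9/9&w^8/576&1&<0.00001\\
\mathrm{III}_0&\text{the last three}&6/10&w^7/144&1&<0.00002\\
\mathrm{II}&\text{the last two}&2/8&3^{-6}/36&1&<0.00013
\end{array}
\]
The families $\mathrm{III}_3$ and $\mathrm{III}_1$ have $k$ odd, so we only need their own mass. In $\mathrm{III}_3$, let $a_1,a_2,a_3$ be the large parts. Then $a_1+a_2$ lies in an interval of length $w$ and $|a_1-a_2|<w$, which gives area $w^2$. Given $a_1$, the pair sums of the four small parts lie in an interval of length $w$, which gives volume $w^4/4$.

In the other rows, the volume comes from Lemma~\ref{le:vol} applied to the unmerged parts that are not large, with $(n,r)=(6,4),(8,4),(7,4),(6,3)$, respectively. In $\mathrm{III}_2$, each merged variable has at most two prime factors, so there are at most $6$ ways to recover them. In $\mathrm{III}_0$ and II, the merged variables are primes. In these three rows, the constraints on the unmerged parts force the merged part to exceed $3$, and no other part is large. So each majorant is supported on good points with at most four large parts.

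Adding the contributions gives $0.0177+0.0302+0.0232+0.0059<0.078$, which completes the proof.
\end{proof}

\end{document}
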